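# Real trigonal curves and real elliptic surfaces with small real part

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify real trigonal curves whose real part is small compared with the degree of the ambient ruled surface. The base may have any genus and either type. Below an explicit linear bound, independent of the genus, every conceivable real part occurs and determines the curve, both up to fiberwise deformation and up to rigid isotopy. Over the rational base the bound is sharp and reaches two thirds of Harnack's bound. We deduce a deformation classification of real Jacobian elliptic surfaces with small real part.

## 1. Introduction

Over $\mathbb C$, a Jacobian elliptic surface with singular fibers is determined up to deformation by its Euler characteristic and the genus of its base [S]. The question raised in [DIK] is how far topology controls the deformation class over $\mathbb R$, for these surfaces and for their trigonal branch curves. Explicit answers are known for $M$- and $(M-1)$-curves [DIK]. Maximally inflected curves are described in [DIZ] for type I, and in [Z] for type II over the rational base. In all these cases, all or nearly all singular fibers are real. At the opposite extreme, hyperbolic curves over the rational base form a single class, see [DS]. For the topological types of the real parts of the surfaces, see [BM].

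Here we treat curves with few real singular fibers, or merely with few ovals, over an arbitrary base. We show that their only invariants are the obvious ones.

Throughout, the base has real points and the curves being classified are almost generic. Deformations may change the complex structure of the base.

### 1.1. Principal results

Let $C$ be a real trigonal curve in a ruled surface over $B$ whose exceptional section has square $-d$. We call $d$ the *degree* of $C$. The *fiberwise scheme* of $C$ records the topology of the real curve $B$ and the position of $C_{\mathbb R}$ relative to the ruling. The *real scheme* is obtained by forgetting the zigzags. A scheme is *admissible* in degree $d$ if it satisfies an obvious parity condition. Precise definitions are in Subsection 2.1.

Denote by $l$, $z$, and $m$ the numbers of ovals, zigzags, and switches, and by $r$ the number of components of $B_{\mathbb R}$ without singular fibers.

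**Theorem 1.1.1.** *Every admissible fiberwise scheme with*
$$l+m+3z+2r<2d$$
*is realized by exactly one fiberwise deformation class of curves of degree $d$.*

For rigid isotopy, no bound on the number of real singular fibers is needed. Let $r_0$ be the number of components of $B_{\mathbb R}$ without ovals. Let $a$ be the number of times that consecutive ovals lie on opposite sides of the long component.

**Theorem 1.1.2.** *Every admissible real scheme with $4l+2r_0<d$ is realized by exactly one rigid isotopy class of curves of degree $d$. In particular, this applies whenever $C_{\mathbb R}$ has at most $d/4$ components.*

**Theorem 1.1.3.** *Over the rational base, the same conclusion holds whenever $l>0$ and $l+a<2d$. For each even $d\ge4$, it fails for a scheme with $l+a=2d$.*

Since $a\le l$, this covers all curves with $0<l<d$, and for even $d$ some schemes with $2d-1$ ovals. Harnack's bound is $3d-2$.

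Call an oval of the branch curve of a real Jacobian elliptic surface $X$ *spherical* if it gives rise to a sphere in $X_{\mathbb R}$.

**Theorem 1.1.4.** *Consider two real Jacobian elliptic surfaces with $\chi(\mathcal O)=k$ and all singular fibers of type $\mathrm I_1$. Suppose that an isomorphism between the real schemes of their branch curves preserves the spherical ovals and the orientability of $X_{\mathbb R}$ over each component of $B_{\mathbb R}$. If $k>2l+r_0$, the surfaces are equivariantly deformation equivalent.*

Thus, if $\dim H_*(X_{\mathbb R};\mathbb Z_2)\le\chi(\mathcal O_X)$, the deformation class of $X$ is determined by $\chi(\mathcal O_X)$ and the topology of the fibration $X_{\mathbb R}\to B_{\mathbb R}$, considered up to equivariant homeomorphisms of $B$.

We use Orevkov's real dessins [O] and the moves of [DIK] and [DIZ]. Lumps, the relocation of handles, and an induction on chords already appear in [DIZ]. Encoding a curve by a trivalent graph is the main technique of [D], and the reduction to a normal form follows the tradition of connectedness theorems for Hurwitz spaces, cf. [W]. The main new point is that a single non-real singular fiber, suitably placed, allows one to rearrange the whole dessin.

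### 1.2. Contents of the paper

Section 2 recalls dessins and simplifies their real parts. Section 3 develops the moves made possible by a non-real singular fiber. Section 4 contains the normal form and the proof of Theorem 1.1.1. In Section 5 we remove zigzags and prove Theorems 1.1.2 and 1.1.3. Section 6 deals with surfaces.

## 2. Trigonal curves and dessins

The first two subsections fix the terminology; details can be found in [DIZ].

### 2.1. Schemes

A real trigonal curve is given by $y^3+py+q=0$, where $p,q$ are real sections of $L^2,L^3$ and $\deg L=d>0$. It is *almost generic* if $\Delta=4p^3+27q^2$ has simple zeros. A *fiberwise deformation* is an equivariant deformation through almost generic curves. A *rigid isotopy* is one through nonsingular curves. Both equivalence relations include real isomorphisms.

Let $D$ be the quotient of $B$ by its real structure, so that $\partial D=B_{\mathbb R}$. The real zeros of $\Delta$ divide $\partial D$ into segments and circles.

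- A segment with three real points in each fiber is an *oval* if $q$ has the same sign at its ends, and a *zigzag* otherwise.
- A segment with one real point in each fiber is a *switch* if $q$ has opposite signs at its ends.
- A circle is *hyperbolic* if it has three real points in each fiber, and *odd* if $L_{\mathbb R}$ is nonorientable over it.

The *fiberwise scheme* is $D$ with these markings, up to homeomorphism. It is *admissible* if the total number of zigzags, switches, and odd circles equals $d\bmod2$.

The *real scheme* is obtained by erasing the zigzags. A resulting segment is a switch, and a resulting circle is odd, if it contained an odd total number of zigzags and switches. Thus a real scheme is a fiberwise scheme with $z=0$, $m=a$, and $r=r_0$.

### 2.2. Dessins

The *dessin* $\Gamma\subset D$ of a generic curve is the pull-back of $\mathbb P^1_{\mathbb R}$ under $j=4p^3/\Delta$. Its *essential* vertices $\bullet,\circ,\times$ lie over $0,1,\infty$. Its edges are directed and colored:
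$$\times\xrightarrow{\ \text{solid}\ }\bullet\xrightarrow{\ \text{bold}\ }\circ\xrightarrow{\ \text{dotted}\ }\times .$$
Objects in $\partial D$ are *real*; the others are *inner*. In $B$, the essential vertices have valencies $6,4,2$, and their numbers are $2d,3d,6d$. The remaining vertices are real, trivalent, and *monochrome*.

Abstractly, a dessin is such a graph, containing $\partial D$, subject to three conditions. Each region is oriented compatibly with its boundary. There are no directed monochrome cycles. Each *triangle*, that is, each region with three essential corners, is a disk.

The elementary moves are the following, together with their inverses.

- *Modification.* Two inner edges of the same color are cut and reconnected along two parallel copies of an arc joining them in a region. This cuts the region and merges the regions on the other sides of the two edges.
- *Creating a bridge.* An inner edge is pushed onto a real edge of the same color, producing two adjacent monochrome vertices.
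- *$\bullet$-in and $\circ$-in.* Two real $\bullet$- or $\circ$-vertices separated by one monochrome vertex become an inner vertex. The inverses are $\bullet$-out and $\circ$-out.

The first two moves are allowed if the result is a dessin.

One more move is *straightening a zigzag*. It applies to a real sequence $\mu,\times,\circ,\times,\bullet$, with $\mu$ monochrome, when inner edges $\bullet\to\circ$ and $\mu\to\bullet$ cut off two triangles. The result is a real sequence $\bullet,\circ,\mu'$ in which an inner path $\circ\to\times\to\bullet$ and an inner edge $\bullet\to\mu'$ cut off two triangles. These are the local dessins of $y^3+(x+t)y+x$ for $t<0$ and $t>0$.

**Proposition 2.2.1** ([DIK]; [DIZ, Section 3.2 and Appendix A]). *Every dessin comes from a curve. Two generic curves are fiberwise deformation equivalent if and only if their dessins are equivalent, that is, related by homeomorphisms and elementary moves. They are rigidly isotopic if and only if the dessins are weakly equivalent, that is, related by these operations and by straightening and creating zigzags.*

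### 2.3. Handles

**Lemma 2.3.1.** *Suppose that a modification in a region $R$ creates no directed monochrome cycle. In its result, transfer any number of handles from the pieces of $R$ to the merged region, leaving none in a triangle. The dessin obtained is equivalent to the original one.*

*Proof.* Neither $R$ nor the merged region is a triangle. Given a handle to be transferred, modify the two edges along an arc running over it. Then modify the new edges along an arc joining the two boundary circles just created. This restores the graph, removes the handle from $R$, and joins the regions on the other sides by a tube. After the intended modification, the tube is a handle of the merged region. ∎

From now on, handles are transferred whenever necessary. In particular, a sequence of modifications found after removing some handles from the regions can also be performed with these handles present.

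### 2.4. Reduced dessins

A *lump* is a real circle with two monochrome vertices and no others. A *stump* is a real circle with one $\circ$-vertex and one monochrome vertex. Call a dessin *reduced* if every other real circle consists of ovals $\times\mu\times$ and zigzags $\times\circ\times$, with consecutive ones separated by either

- a *gap*: a solid segment with one monochrome vertex, or
- a *jump*: a sequence $\bullet\circ\bullet$ without monochrome vertices.

**Lemma 2.4.1.** *Every dessin is equivalent to a reduced one.*

*Proof.* Minimize the number of real essential vertices, and then the number of monochrome vertices. Suppose that there are bridges outside lumps, and take one on which $j$ varies least. No other directed monochrome path joins its ends, so it can be destroyed. Hence there are no such bridges. Two distinct consecutive real $\bullet$-vertices, or $\circ$-vertices, would now admit an in-move. This leaves the listed possibilities. ∎

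The jumps correspond to the switches. Thus a reduced dessin has $m$ jumps, $l+z-m$ gaps, $d-m$ inner $\bullet$-vertices, and $3d-l-z$ inner $\times$-vertices. Let $\lambda$ and $s$ be the numbers of lumps and stumps, so that $\lambda+s=r$.

We contract each lump to a mark on an inner edge. We contract each stump to a $\circ$-vertex with one bold and one dotted edge. With these conventions, a modification of two distinct edges of a reduced dessin never creates a monochrome cycle.

**2.4.2. Sliding lumps.** An out-move followed by an in-move slides a lump through an inner $\bullet$- or $\circ$-vertex to the opposite edge. Passing through $\bullet$ interchanges solid and bold lumps. Passing through $\circ$ changes the sign of $q$ on the lump.

## 3. Chambers and threads

In this section the dessin is reduced and its bold edges remain fixed.

### 3.1. Surgeries

Cut the surface along the inner bold edges. The resulting components are the *chambers*. In a chamber, the inner dotted and solid edges form disjoint directed arcs, called *threads*.

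A thread starts at a $\circ$-vertex or a gap and terminates at a $\bullet$-vertex or an oval. Accordingly, its ends are *essential* or *monochrome*. At least one end is essential, and the thread contains a $\times$-vertex exactly when both are. A thread is *free* if it contains a $\times$-vertex and no lumps.

Initial and terminal ends alternate along the boundary of a chamber and divide it into *intervals*. A boundary circle without ends also counts as an interval. The $\times$-vertices and lumps on a thread are its *marks*; they can be slid along it by an isotopy.

Suppose that an arc in a region joins a free thread $F$ to another thread $A$. Choose an essential end $g$ of $A$. Slide the marks of $A$ away from $g$, past the arc, and slide the $\times$-vertex of $F$ so that the colors at the ends of the arc agree. We call the resulting modification a *surgery*. The new thread at $g$ is free, and the other new thread carries the marks of $A$. Thus surgeries preserve the number of free threads.

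### 3.2. Moving threads

Let $\Omega$ be a chamber, or a component of a chamber cut along some threads which are to be kept fixed. Assume that $\Omega$ has a free thread, with $\times$-vertex $x$.

By Lemma 2.3.1, we may assume in the proofs below that all regions stay planar. Indeed, we remove all handles, and if a new one appears, we remove it and start again. This happens only finitely many times.

**Lemma 3.2.1.** *Let $g$ be an essential end, and let $\gamma$ be empty or a simple proper arc not separating $\Omega$. Surgeries disjoint from $\gamma$ make the thread at $g$ free, with vertex $x$.*

*Proof.* Join the thread containing $x$ to the thread at $g$ by a simple path in $\Omega\smallsetminus\gamma$ with the fewest crossings with threads. Perform a surgery along its initial segment. The merged region is adjacent to the new free thread, so the number of crossings drops. When none is left, perform a surgery with the thread at $g$. ∎

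**Lemma 3.2.2.** *Let $I$ be an interval adjacent to an essential end $g$, and let $J$ be an interval in another component of $\partial\Omega$. If some path from $I$ to $J$ crosses the threads an even number of times, then surgeries bring $I$ and $J$ into the boundary of one region.*

*Proof.* Let $I_0=I$ and $I_1$ be the two intervals at $g$. We show by induction that, given a path from $I_0$ to $J$ with $n$ crossings, one can bring $I_{n\bmod2}$ and $J$ into one region.

Resolve the self-intersections of the path so as to obtain a simple arc $\gamma$ with the same crossings. It does not separate $\Omega$. By Lemma 3.2.1, we may assume that the thread $F$ at $g$ is free.

Suppose that $n>0$. If the first crossing is with another thread, perform a surgery along the initial segment of $\gamma$. The region beyond the crossing merges with that of $I_1$. If the first crossing is with $F$, the region beyond it already contains $I_1$: either $\gamma$ crosses to the side of $I_1$, or both sides of $F$ belong to one region. In either case, we obtain a path from $I_1$ to $J$ with $n-1$ crossings. ∎

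The orientations of the regions disagree across each thread. Hence, if $\Omega$ is orientable, exactly one interval at $g$ satisfies the hypothesis, and the orientation determines which. If $\Omega$ is nonorientable, both do.

**Lemma 3.2.3.** *Assume that $\Omega$ has at least two threads. Let $g,b$ be an initial and a terminal end, in either order, with $g$ essential. Let $I,J$ be intervals adjacent to them. Suppose that $I=J$, or that $I,J$ are as in Lemma 3.2.2.*

*Then surgeries produce a thread joining $g$ and $b$, one side of which connects $I$ to $J$. If $I=J$, it cuts off a disk. If $b$ is essential, the thread is free, with vertex $x$.*

*Proof.* Take an arc $\gamma$ from $I$ to $J$ disjoint from the threads. If $I=J$, take it parallel and close to $I$. Working away from $\gamma$, make the thread at $g$ free, with vertex $x$.

If this thread already ends at $b$, perform a surgery with any other thread, again away from $\gamma$. Now $g$ and $b$ lie on distinct threads, one of which is free and contains $x$. A surgery along $\gamma$ completes the proof. ∎

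We refer to this operation as *joining* $g$ and $b$. For consecutive ends, it is always performed along the interval between them.

## 4. Standard dessins

We first bring the bold edges to a normal form, and then the threads.

### 4.1. Buds and caps

An inner bold edge ending at a zigzag or a stump is a *leg*. The other inner bold edges come in pairs $\bullet\to\circ\leftarrow\bullet$, called *links*.

A *bud* is an inner $\bullet$-vertex with a link that forms a loop and bounds a disk chamber with one free thread. A *dumbbell* consists of two buds joined by a link, its *bar*. A *cap* is a link that joins the two $\bullet$-vertices of a jump and, together with the jump, bounds a disk chamber with two free threads.

**Definition 4.1.1.** A reduced dessin is *standard* if it has no bold lumps, all its jumps have caps, and each inner $\bullet$-vertex is a bud that either carries a leg or belongs to a dumbbell.

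Among the reduced dessins in an equivalence class, first minimize the number of bold lumps. Then maximize the total number of buds and caps, and finally minimize the number of dumbbells. Call the result *optimal*.

The bold edges divide a neighborhood of an inner $\bullet$-vertex into three *sectors*. A sector is *outer* if the vertex has no legs and the two edges bounding the sector belong to different links. For a chamber, let $o$, $f$, and $k$ be the numbers of its outer sectors, free threads, and jumps. Here a jump belongs to the chamber containing its real bold edges. The chamber is *rich* if $o>0$ and $f>k$.

**Proposition 4.1.2.** *An optimal dessin with a rich chamber is standard.*

### 4.2. Proof of Proposition 4.1.2

Let $\Omega$ be a rich chamber.

**4.2.1. Creating a bud.** Consider a sector of $\Omega$ at an inner vertex $v$, bounded by $h_1$ and $h_2$. Suppose that $h_2$ belongs to a link $h_2\cup h_3$ with $h_3\ne h_1$. We claim that $v$ is a bud.

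Since $\Omega$ has an outer sector, it has at least two threads. Join the two ends along $h_2$. On the other side of the new thread, the boundary of a region runs along $h_3$, the thread, and $h_1$. Modify $h_3$ and $h_1$ along a parallel arc. This makes $v$ a bud and preserves all other buds and caps. By optimality, $v$ was a bud already.

**4.2.2. Creating a cap.** In particular, a vertex $v$ with an outer sector in $\Omega$ is a bud. Both sides of its remaining link lie in $\Omega$. If that link ends at an inner vertex, then 4.2.1 shows that it is a bar.

Otherwise, it ends at a vertex $u_1$ of a jump $u_1\circ u_2$ belonging to $\Omega$. Then $f\ge2$. Join $u_1$ to the $\circ$-vertex of the link. Keeping this thread fixed, join the $\circ$-vertex of the jump to $u_2$. The boundary of one region now runs along the half of the link issuing from $v$, the first thread, the real edge $u_1\to\circ$, the second thread, and the inner bold edge at $u_2$. Modifying the first and last of these edges creates a new cap, a contradiction.

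Thus every vertex with an outer sector in $\Omega$ belongs to a dumbbell. Fix one such dumbbell.

**4.2.3. Cutting an edge.** Let $h$ be an inner bold edge in $\partial\Omega$, outside this dumbbell. Apply Lemma 3.2.2 at the $\circ$-vertex of the bar. It brings $h$ and one half of the bar into one region. Their modification destroys the dumbbell and attaches its two buds to the two cut ends of $h$.

If $h$ has a lump, we can leave it on the new edge issuing from a bud and make it solid by 2.4.2. Hence $h$ has no lumps. By 2.4.2, the dumbbell has no bold lumps either.

Suppose that $h$ is not part of a cap, and that the link or leg containing $h$ has no bud at an end. Then the modification preserves all buds and caps and lowers the number of dumbbells, which is impossible. By 4.2.2, a link in $\partial\Omega$ with a bud at an end is a loop or a bar.

Consequently, every bold component adjacent to $\Omega$ is a dumbbell, a bud with a leg, or a capped jump. The union of $\Omega$ and the disks bounded by these loops and caps is the whole surface. ∎

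### 4.3. Two inequalities

Suppose that a chamber contains $l_\Omega$ ovals, $g_\Omega$ gaps, and $\lambda_\Omega$ solid or dotted lumps. At most $f+\lambda_\Omega$ of its threads have two essential ends. Counting the ends at $\bullet$-vertices and at $\circ$-vertices gives
$$o+2k\le g_\Omega+f+\lambda_\Omega, \tag{4.1}$$
$$o+k\le l_\Omega+f+\lambda_\Omega. \tag{4.2}$$
For (4.2), note that each outer sector lies between two sides of links. Each side of a link carries one $\circ$-end and adjoins at most two sectors.

### 4.4. The normal form

**Proposition 4.4.1.** *A scheme as in Theorem 1.1.1 is realized by a standard dessin of a curve of degree $d$. Any two such dessins are equivalent by solid and dotted modifications. The equivalence can be chosen to match the segments and circles of $\partial D$ according to any given isomorphism of the schemes.*

*Proof.* There must be $(d-m-z-s)/2$ dumbbells. This number is an integer by admissibility, and it is positive since $m\le l+z$. Thus the scheme determines the bold graph. The two systems of threads possible inside a cap differ by a surgery.

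Apart from the disks of buds and caps, there is one chamber $\Omega$. Each component of $\partial\Omega$ carries ends, and $\Omega$ contains
$$(3d-l-z)-(d-m)-2m=2d-l-z-m>\lambda$$
inner $\times$-vertices.

First we give each lump its own $\times$-vertex. Suppose that a thread has several lumps, or a lump and no $\times$-vertex. The inequality provides a free thread. Proceed as in Lemma 3.2.1, but make the last modification just beyond a lump nearest to an essential end. This produces a thread with one $\times$-vertex and one lump. After repeating this, treat each lump and its $\times$-vertex as a single mark. Every thread with a $\times$-vertex now counts as free.

Next we join ends by Lemma 3.2.3. After each step, we cut along the new thread and discard the disk cut off, if there is one.

1. If a boundary component has more than two ends, both essential and monochrome, join a consecutive essential and monochrome end.
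2. If monochrome ends remain but (1) does not apply, join one of them to an end in a component all of whose ends are essential. Such a component exists, because essential ends outnumber monochrome ones.
3. Once all ends are essential, join distinct boundary components until one is left. Then join consecutive ends until two are left.

Steps (1) and (2) use up no $\times$-vertices, so a free thread is always available. In step (3), we can prescribe the mark placed on each new thread. When joining distinct components, we can also prescribe which sides are matched if $\Omega$ is nonorientable; otherwise, the orientation prescribes this. Hence the same sequence of steps can be performed in both dessins.

We are left with a surface with one boundary component and one thread $\tau$. Its orientability and Euler characteristic are determined by the scheme.

If it is nonorientable, the complement of $\tau$ is a single orientable region. That region has one boundary circle if the Euler characteristic of the surface is even, and two if it is odd. This determines the dessin.

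If it is orientable, there are two regions, and only the distribution of handles remains. Let $\tau'$ be the last thread that was cut, and fix a region adjacent to both $\tau$ and $\tau'$. Perform a surgery of these threads in that region, followed by its inverse. By Lemma 2.3.1, we can collect all handles in the chosen region. This proves uniqueness.

For existence, draw threads according to the same rules and finish with the model just described. Place the handles in a region adjacent to both $\tau$ and $\tau'$; it is not a triangle. Place the lumps next to distinct $\times$-vertices. All regions are compatibly oriented and there are no monochrome cycles, so the result is a dessin. ∎

### 4.5. Proof of Theorem 1.1.1

Take an optimal dessin with the given scheme. It has at least $d-m-z-s$ inner $\bullet$-vertices without legs, each with at least two outer sectors. If no chamber is rich, summing (4.1) over the chambers with $o>0$ gives
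$$2(d-m-z-s)\le l+z-m+\lambda .$$
This contradicts the hypothesis. Propositions 4.1.2, 4.4.1, and 2.2.1 complete the proof. ∎

## 5. Removing zigzags

Theorems 1.1.2 and 1.1.3 will follow from Theorem 1.1.1 once all zigzags have been straightened.

### 5.1. Local statements

We start from a reduced dessin. A zigzag is *attached* to the $\bullet$-vertex from which its leg issues. Each modification or bridge below involves two edges neither of which can be reached from the other along a directed monochrome path. Hence no monochrome cycles appear.

**5.1.1. Cutting off a triangle.** Consider a path in the boundary of a region that passes through three essential vertices, and starts and ends on inner edges of one color. If these edges are distinct, their modification along a parallel arc cuts off a triangle. If they coincide, but the region has another inner edge of that color, a preliminary modification with that edge makes them distinct.

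**5.1.2. Closing a side of a zigzag.** Let a zigzag be attached to $u$, and let $x$ be one of its $\times$-vertices. The boundary of the region $R$ at $x$ passes successively through a solid edge $\alpha$, the vertex $u$, the leg, and $x$. Assume that $\alpha$ is inner.

We can arrange that $\alpha$ issues from a monochrome vertex next to $x$. If this is not yet so and $x$ is followed by a monochrome vertex, apply 5.1.1. Alternatively, create a bridge between $\alpha$ and the real solid edge at $x$. We use a bridge if $x$ is followed by a $\bullet$-vertex, or if the modification would disturb a triangle already made on the other side of the zigzag.

These operations cut off a triangle, with one exception. If the bridge would leave another triangle with handles, we create it along a nonseparating arc instead.

Thus either $R$ becomes a triangle, or it keeps all its $\bullet$-corners. In the latter case, 5.1.1 still makes it a triangle, provided that one of these corners has an inner solid edge other than $\alpha$.

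**Lemma 5.1.3.** *A zigzag attached to an inner $\bullet$-vertex can be straightened.*

*Proof.* Let $v$ be the vertex and $e$ the leg. We make the regions on the two sides of $e$ triangles, one after the other, using 5.1.2. For the second side, we must not use the solid edge of the first triangle.

Suppose that this fails for a region $R$. Then $R$ has another $\bullet$-corner, and each such corner is of one of two kinds:

- its solid edge is real;
- it is a corner at $v$ not adjacent to $e$, and its solid edge is one of the two neighbors of $e$.

In both cases, its bold edge $h$ is inner and different from $e$.

Apply 5.1.1 to the path through the zigzag's $\circ$-vertex, $x$, and $v$, using bold edges. If this path ends on an edge other than $e$, take that edge for $h$; otherwise, use $h$ for the preliminary modification. We obtain a triangle, and the zigzag is still attached to $v$.

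The region on its other side now contains the corners that lay across $e$ and across $h$. Their solid edges are inner, distinct, and not part of the new triangle. Indeed, one is the other neighbor of $e$, and the other is either opposite to $e$ at $v$ or ends at a real $\bullet$-vertex. So 5.1.2 succeeds on this side.

Finally, slide through $v$ all lumps on the three inner edges of the two triangles. A $\bullet$-out along one of the two solid edges produces the fragment required for straightening. ∎

Call a jump *poor* if its chamber has no free thread.

**Lemma 5.1.4.** *Let $u_1\circ u_2$ be a jump that is not poor, and let $Z_1$ be a zigzag next to $u_1$. Then $Z_1$ can be straightened in each of the following cases:*

1. *$Z_1$ is not attached to $u_1$;*
2. *$u_2$ is followed by a zigzag attached to it, then by a gap, and then by a zigzag $Z\ne Z_1$.*

*Proof.* (1) Modify the leg of $Z_1$ and the inner bold edge at $u_1$, cutting off a triangle without lumps. Now $Z_1$ is attached to $u_1$, and the jump is still not poor. Join $u_1$ to the $\circ$-vertex of the jump. The region on the other side of the leg then has a corner at $u_2$ with an inner solid edge. By 5.1.2, this region can be made a triangle, with all lumps left outside it. The zigzag can now be straightened.

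(2) We may assume that $Z_1$ is attached to $u_1$. The vertex $u_2$ and the gap are consecutive ends; join them and keep this thread fixed. Then join $u_1$ to the $\circ$-vertex of the jump, unless these are the only ends left. In both cases, they are connected by a free thread, and the legs of $Z$ and $Z_1$ lie in the boundary of one region. Modifying these legs leads to case (1). ∎

### 5.2. Proof of Theorem 1.1.2

In a given weak equivalence class, choose an optimal dessin with the fewest zigzags. If it is standard, then $z=0$ by Lemma 5.1.3. Theorem 1.1.1 then applies, since $l+a+2r_0<2d$; it also gives existence. By Proposition 4.1.2, it remains to rule out the absence of rich chambers.

So suppose that no chamber is rich, and let $m_0$ be the number of poor jumps. By Lemma 5.1.3, at least $d-m-s$ inner $\bullet$-vertices have no legs. Sum (4.2) over the chambers with $o>0$ or $f=0$, and then over those with $f=0$. This gives
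$$2(d-m-s)+m_0\le l+\lambda,\qquad m_0\le l+\lambda. \tag{5.1}$$

Orient $\partial D$ and count the jumps that are not poor. At most $2l$ of them immediately follow an oval or are the last jump before an oval. Any other one lies between two zigzags. By Lemma 5.1.4(1), each of these is attached to the neighboring vertex of the jump.

After the second zigzag comes either another jump or a gap followed by a zigzag. In the first case, that jump is poor, by Lemma 5.1.4(1). In the second case, Lemma 5.1.4(2) shows that the whole circle consists of this jump and its two zigzags. Therefore,
$$m\le 2l+2m_0+r_1,$$
where $r_1=r_0-s-\lambda$ counts the circles with zigzags but without ovals. Together with (5.1), this gives
$$2d\le 5l+3m_0+2r_1+2s+\lambda\le 8l+4r_0,$$
a contradiction. ∎

### 5.3. Proof of Theorem 1.1.3

Now $D$ is a disk, and there are no lumps or stumps. Choose a dessin as in Subsection 5.2. Again, it suffices to find a rich chamber.

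**5.3.1.** *In a reduced dessin with the fewest zigzags, no jump is next to a zigzag.*

Otherwise, apply 5.1.1 between the jump and the zigzag, and 5.1.2 on the other side of the leg. There are no handles, and no region contains both sides of an edge. Hence the only possible obstacle is a region that already has the required triangular boundary circle but also has other boundary circles. These circles belong to components of $\Gamma$ disjoint from $\partial D$. They therefore provide the additional inner edges needed in 5.1.1, and the zigzag can be straightened.

**5.3.2.** *If a zigzag $Z$ is next to another zigzag, it is attached to a poor jump.*

By Lemma 5.1.3, it is attached to a jump $u_1\circ u_2$. Suppose that this jump is not poor. Join $u_1$ to its $\circ$-vertex. Create a bridge between the inner bold edge at $u_1$ and the real bold edge at $u_2$, cutting off a triangle. We can now create a zigzag and then merge $u_1$ and $u_2$ by a $\bullet$-in.

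The result is reduced, and $Z$ is attached to an inner vertex. Straighten $Z$ by Lemma 5.1.3 and reduce the dessin. The number of zigzags is again minimal, but $Z$ has been replaced with a jump next to a zigzag. This contradicts 5.3.1.

**5.3.3. The count.** Let $z_1$ be the number of zigzags lying between two ovals. By 5.3.1 and 5.3.2, we have $m+z_1\le a$ and $z-z_1\le2m_0$. If no chamber is rich, sum (4.1) over the chambers with $o>0$ or $f=0$:
$$2(d-m)\le l+z-m-2m_0\le l+z_1-m.$$
Thus $2d\le l+a$, a contradiction. This proves the first assertion.

**5.3.4. Sharpness.** Let $d\ge4$ be even. We construct two curves with $l=2d$ and $a=0$, one of type I and one of type II.

Take generic real forms $P>0$ and $R$ of degrees $d$ and $2d$, with all roots of $R$ real. For $0<\delta\ll\varepsilon\ll1$, the curve
$$y(y^2-Py+\varepsilon R)=\delta P^3$$
has $2d$ ovals on one side of its long component. It is a smoothing of two dividing curves that meet only at real points. The smoothing agrees with their complex orientations when the two intersecting branches are directed oppositely. Hence the curve is of type I, by Fiedler's criterion, see [R].

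For the second curve, take a bold graph consisting of $(d-4)/2$ dumbbells and one vertex linked to three buds. Its outer chamber has $2(d-4)+9=2d+1$ ends at $\circ$-vertices. The construction of Subsection 4.4 gives a dessin with $2d$ ovals and one inner $\times$-vertex in this chamber.

By [DIZ, Sections 4.1 and 4.2], the regions of a non-hyperbolic dessin of type I carry labels $1,2,3$ with the following properties. The label is $1$ at each inner $\times$-vertex and is not $1$ at any real one. Moreover, having label $1$ is preserved across inner solid and dotted edges. So no chamber of such a dessin contains both kinds of $\times$-vertices, and our second curve is of type II. ∎

**Remark 5.3.5.** The last argument also applies to standard dessins. Hence every curve of type I over the rational base with $l>0$ satisfies $l+a\ge2d$.

## 6. Elliptic surfaces

### 6.1. Proof of Theorem 1.1.4

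A real Jacobian surface over $C$ is specified by a real line bundle $M$ and a real isomorphism $M^2\cong L$. Here $d=2k$, and there are no odd circles. Rigid isotopies of $C$ lift to deformations of the surface. Since $q$ is a section of $(M^3)^2$, it has a well defined sign at real points. This sign distinguishes the spherical ovals.

By Subsection 5.2, we may assume that both dessins are standard and have no zigzags.

**6.1.1. Signs on lumps.** The sign of $q$ on any lump can be reversed, as follows. Use Lemma 3.2.1, as in Subsection 4.4, to bring the lump next to a dumbbell. If it is dotted, slide it through the $\circ$-vertex of the bar. If it is solid, slide it through a bud, through the $\circ$-vertex of the loop, and through the bud again. By 2.4.2, the sign changes, and the dessin is again standard.

Thus, by Proposition 4.4.1, we may assume that the two surfaces have the same branch curve, the same signs of $q$, and the same orientability over each component of $B_{\mathbb R}$. The latter is the orientability of $M_{\mathbb R}$.

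Two real square roots of $L$ differ by an equivariant double covering of $B$. In our case, this covering is trivial over $B_{\mathbb R}$, with trivial action. It is therefore the pull-back of a double covering of $D$ that is trivial over $\partial D$. The class of that covering is dual to a closed curve $\gamma\subset D\smallsetminus\partial D$. It remains to realize this difference by a loop of trigonal curves.

**6.1.2. Monodromy.** Since $d-2\ge4l+2r_0$, Theorem 1.1.1 gives a curve of degree $d-2$ with the same scheme. Let $j_0\colon B\to\mathbb P^1$ be its $j$-invariant. Let $j_1\colon\mathbb P^1\to\mathbb P^1$ be the $j$-invariant of a generic complex trigonal curve of degree $1$.

Choose noncritical points $b\in B\smallsetminus B_{\mathbb R}$ and $b_1\in\mathbb P^1$ with $j_0(b)=j_1(b_1)\ne0,1,\infty$. Glue the two coverings crosswise along small slits at these points, and perform the conjugate gluing at $\bar b$. The result is the $j$-invariant of a real curve of degree $d$ with our scheme. By Theorem 1.1.1, we may take this curve for $C$.

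For fixed $b$, the pairs $(j_1,b_1)$ form a connected space. Hence there is a loop of such curves in which the image of $b$ in $D$ runs along $\gamma$.

Let $P$ and $Q$ be the zero divisors of $p$ and $q$, so that $L=\mathcal O(Q-P)$. Square roots of $L$ correspond to double coverings of $B$ branched over $P\cup Q$. These, in turn, correspond to classes in $H_1(B,P\cup Q;\mathbb Z_2)$ with boundary $P+Q$.

Each of the two attached spheres carries five points of $P\cup Q$. Since five is odd, the loop adds to such a class the class of the preimage of $\gamma$ in $B$. The loop changes nothing near $B_{\mathbb R}$, and the map $H^1(D;\mathbb Z_2)\to H^1(B;\mathbb Z_2)$ is injective. Therefore, it takes the first real square root to the second. ∎

### 6.2. Further remarks

According to [DIK], an almost generic real elliptic surface without multiple fibers deforms to a Jacobian one if and only if $X_{\mathbb R}\to B_{\mathbb R}$ has a topological section. Thus Theorem 1.1.4 applies to these surfaces as well, through their Jacobians.

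We do not claim that the constants in Theorems 1.1.2 and 1.1.4 are optimal. Nor do we classify the curves beyond our bounds. By 5.3.4, such a classification requires invariants other than the real scheme.
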